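\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx,bm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\AP}{\mathrm{AP}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Multiple recurrence and $\Delta$-weakly mixing sets]
{Multiple recurrence and $\Delta$-weakly mixing sets of full entropy}
\author{Claude}
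\date{Autonomous unpublished manuscript}

\begin{abstract}
For every countably infinite group, we determine exactly the sets of times along which positive entropy forces $\Delta$-weakly mixing sets to be residual among entropy sets. For amenable groups they are the sets of multiple recurrence. Along such times, almost every Pinsker fiber contains chaotic Cantor sets carrying measures which are nearly dominated by the conditional measure. For a continuous map these Cantor sets have Bowen entropy equal to the entropy of the measure, with no expansiveness or specification assumed. We also prove a conjecture of Huang, Li, Ye and Zhou on the fibers over the maximal distal factor, and a converse to a theorem of K.~Liu on nilpotent groups.
\end{abstract}
\keywords{$\Delta$-weakly mixing sets, multiple recurrence, entropy sets, naive entropy, Bowen entropy}
\subjclass[2020]{37B05, 37B40, 37A35}
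\maketitle

\section{Introduction}

This paper deals with two questions about a system of positive entropy. Along which sets of times must it contain $\Delta$-weakly mixing sets? How large can the resulting chaotic sets be? We answer the first by a necessary and sufficient condition, and for the second we show that no entropy has to be lost. Some definitions are needed before the results can be stated.

Let $G$ be a countably infinite group with identity $e$. A \emph{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,\rho)$. A \emph{scheme} is a set $R\subset G^d$, where $d\ge1$. For $r=(r_1,\dots,r_d)\in R$ we always put $r_0=e$, and we call $r$ \emph{proper} if $r_0,\dots,r_d$ are distinct. A closed set $E\subset X$ with at least two points is \emph{$\Delta$-weakly mixing along $R$} if for all open sets $U_1,\dots,U_k$ meeting $E$ there is $r\in R$ such that
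\[
E\cap\bigcap_{j=0}^d r_j^{-1}U_{\sigma(j)}\ne\emptyset
\quad\text{for every }\sigma\colon\{0,\dots,d\}\to\{1,\dots,k\}.
\]
The collection of these sets is denoted by $WM_R(X,G)$. The same words are used for a continuous map $T\colon X\to X$, with $R\subset\N^d$ and with $r_j$ acting as $T^{r_j}$. A set is \emph{$\Delta$-weakly mixing} for $T$ if it is so along each of the schemes $\AP_d=\{(n,2n,\dots,dn)\colon n\in\N\}$.

The last notion is due to Huang, Li, Ye and Zhou \cite{HLYZ}. Let $H(X,T)$ be the closure of the family of entropy sets in the hyperspace of $X$. Improving on Blanchard and Huang \cite{BH08}, they proved that if $T$ has positive entropy, then the $\Delta$-weakly mixing members of $H(X,T)$ form a dense $G_\delta$ subset of it \cite[Theorem B]{HLYZ}. They asked what happens for amenable groups.

K.~Liu \cite{L19} obtained $\Delta$-weakly mixing sets in positive entropy actions of finitely generated torsion-free nilpotent groups, and gave a counterexample for one solvable group. For $G=\Z$, J.~Li and K.~Liu \cite{LL20} treated schemes $\{(a_1(n),\dots,a_d(n))\colon n\in\N\}$ under two hypotheses: a growth condition on the $a_j$, and positivity of the lower limit of the averages of $\mu(A\cap\bigcap_jT^{-a_j(n)}A)$ in every measure preserving system, for every $A$ with $\mu(A)>0$. For arbitrary groups, H.~Li and Rong \cite{LR21} constructed chaotic Cantor sets from positive naive entropy, with times ranging over the whole group. Naive entropy is the usual topological entropy when $G$ is amenable, and it is positive whenever a sofic topological entropy is positive; see \cite{LR21}.

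An \emph{$R$-configuration} is a set $\{r_0t,r_1t,\dots,r_dt\}$ with $r\in R$ proper and $t\in G$. For finite $F\subset G$, let $\varphi_R(F)$ be the largest size of a subset of $F$ containing no $R$-configuration. We call $R$ a \emph{Szemer\'edi scheme} if for every finite $S\subset G$ and $\eps>0$ there is a non-empty finite $F\subset G$ with $\varphi_R(SF)\le\eps|F|$. We call $R$ a \emph{set of multiple recurrence} if, for every action of $G$ preserving a probability measure $\mu$ and every $A$ with $\mu(A)>0$, some proper $r\in R$ satisfies $\mu(\bigcap_{j=0}^dr_j^{-1}A)>0$. In Section~\ref{sec:top} we extend the definition of entropy sets, and hence of $H(X,G)$, to all countable groups.

\begin{thmx}\label{A}
For a countably infinite group $G$ and a scheme $R\subset G^d$, the following are equivalent:
\begin{enumerate}
\item $R$ is a Szemer\'edi scheme;
\item for every $G$-system of positive naive entropy, $H(X,G)\cap WM_R(X,G)$ is a dense $G_\delta$ subset of $H(X,G)$;
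\item every $G$-system of positive naive entropy contains a set which is $\Delta$-weakly mixing along $gRg^{-1}$ for all $g\in G$.
\end{enumerate}
If $G$ is amenable, they are also equivalent to:
\begin{enumerate}
\item[(4)] $R$ is a set of multiple recurrence.
\end{enumerate}
\end{thmx}

The implication (4)$\Rightarrow$(2) also holds for non-invertible maps (Corollary~\ref{cor:maps}), and $R=\AP_d$ gives \cite[Theorem B]{HLYZ}. Already for $G=\Z$ and $d=1$ the theorem goes beyond \cite{LL20}. Indeed, Forrest \cite{F91} constructed a set of recurrence along which $\mu(A\cap T^{-n}A)\to0$ for a suitable $A$ of positive measure. The need for recurrence separates $\Delta$-weak mixing from Li-Yorke chaos, which occurs along every infinite sequence under positive amenable or sofic entropy \cite{HLY21,L26}.

The second part of the paper is about size. Adapting a term from \cite{A04}, we say that a compact set $K\subset E$ is \emph{$R$-Kronecker in $E$} if for all continuous $h_1,\dots,h_d\colon K\to E$ and $\eps>0$ there is $r\in R$ with
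\[
\rho(r_jx,h_j(x))<\eps\qquad(x\in K,\ 1\le j\le d).
\]
By \cite[Theorem A]{HLYZ}, a $\Delta$-weakly mixing set contains an increasing sequence of Cantor sets with dense union which have this property for every $\AP_d$. They come from a category argument, which gives no lower bound for their entropy or dimension. We construct such sets together with measures that provide these bounds. Write $B^\eta=\{x\colon\rho(x,B)<\eta\}$.

\begin{thmx}\label{B}
Let $G$ be amenable and let $\mu$ be an ergodic measure of positive entropy on a $G$-system. Let $\mu=\int\mu_y\,d\nu(y)$ be its disintegration over the Pinsker factor, and let $\cR$ be a non-empty countable family of sets of multiple recurrence. Then for $\nu$-a.e.\ $y$ the following holds.

The set $E_y=\supp\mu_y$ is $\Delta$-weakly mixing along every $R\in\cR$. For every Borel set $Z$ with $\mu_y(Z)=1$ and every sequence $\eta_n>0$, there are disjoint Cantor sets $K_1,K_2,\dots\subset Z\cap E_y$ such that
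\begin{enumerate}
\item every open set meeting $E_y$ contains some $K_i$;
\item $K_1\cup\dots\cup K_i$ is $R$-Kronecker in $E_y$ for all $i$ and all $R\in\cR$;
\item each $K_i$ is the support of a probability measure $m_i$ satisfying, with a constant $b_i$,
\[
m_i(B)\le b_i\,n\,\mu_y(B^{\eta_n})\quad\text{for all Borel sets $B$ and all $n\ge1$}.
\]
\end{enumerate}
\end{thmx}

Chaotic sets of this kind with full entropy or dimension have been constructed in special systems, where one can take $E=X$. The examples include full shifts and the Gauss map \cite{LLX19}, positively expansive maps with specification (Lau and Shu, and Xiao; see the account in \cite{Z26}), and subshifts with a weak form of specification \cite{Z26}. In general systems of finite positive entropy, Fang, Huang, Yi and Zhang \cite{FHYZ12} found scrambled sets of positive Bowen entropy under the continuum hypothesis. The next theorem applies to every continuous map. In it $h^B$ denotes Bowen's entropy of a subset.

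\begin{thmx}\label{C}
Let $\mu$ be an ergodic measure of a continuous map $T\colon X\to X$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\mu$ is not measurable distal, $\pi$ is the map onto the maximal distal factor, and $\cR=\{\AP_d\colon d\ge1\}$;
\item[(b)] $h_\mu(T)>0$, $\pi$ is the map onto the Pinsker factor, and $\cR$ is a non-empty countable family of sets of multiple recurrence, each contained in some $\N^d$.
\end{enumerate}
Let $\mu=\int\mu_y\,d\nu(y)$ be the disintegration over $\pi$ and $E_y=\supp\mu_y$. Then for $\nu$-a.e.\ $y$ there are Cantor sets $C_1\subset C_2\subset\cdots$ in $E_y\cap\pi^{-1}(y)$, with union dense in $E_y$, such that
\begin{enumerate}
\item for all $k$ and $R\in\cR$, the sets $E_y$ and $C_k$ are $\Delta$-weakly mixing along $R$, and $C_k$ is $R$-Kronecker in $E_y$;
\item $h^B(T,C_k\cap U)=h_\mu(T)$ for every open set $U$ meeting $C_k$.
\end{enumerate}
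\end{thmx}

Case (a) proves the conjecture, made at the end of Section 5 of \cite{HLYZ}, that almost every fiber over the maximal distal factor contains a $\Delta$-weakly mixing set.

In the last section we deduce that topological entropy is a supremum over scrambled Cantor sets, and we return to the question about amenable groups. In particular, among infinite finitely generated solvable or linear groups, the conclusion of K.~Liu's theorem holds only for the torsion-free nilpotent ones.

\section{Preliminaries}
This section fixes notation and states the main results that we quote.

\subsection{Hyperspaces and independence}
The space $2^X$ of non-empty closed subsets of $X$ is compact in the Hausdorff metric. It has a base consisting of the sets $\langle V_1,\dots,V_l\rangle$ of all $E\subset\bigcup_aV_a$ that meet every $V_a$, where the $V_a$ are open.

Let $\bm A=(A_1,\dots,A_k)$ be a tuple of subsets of $X$. A set \emph{meets} $\bm A$ if it meets every entry. For $r\in G^d$, let $\bm A^r$ be the tuple of all the sets $\bigcap_{j=0}^dr_j^{-1}A_{\sigma(j)}$. A finite set $J\subset G$ is an \emph{independence set} for $\bm A$ if $\bigcap_{t\in J}t^{-1}A_{\omega(t)}\neq\emptyset$ for all $\omega\colon J\to\{1,\dots,k\}$. Let $\varphi_{\bm A}(F)$ be the largest size of an independence set contained in $F$. Then
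\begin{equation}\label{eq:transl}
\varphi_{\bm A}(Fg)=\varphi_{\bm A}(F),\qquad
\varphi_{\bm A}(gF)=\varphi_{g^{-1}\bm A}(F).
\end{equation}

\begin{lem}[{\cite[Lemma 3.7]{KL07}}]\label{lem:KL}
For each $k$ there is $c>0$ with the following property. If an entry of a $k$-tuple $\bm A$ is written as $A'\cup A''$, and $\bm A'$, $\bm A''$ are obtained by replacing that entry by $A'$, $A''$, then $\varphi_{\bm A'}+\varphi_{\bm A''}\ge c\varphi_{\bm A}$.
\end{lem}

The \emph{naive entropy} of $(X,G)$ is $\sup_{\mathcal U}\inf_F|F|^{-1}\log N(\bigvee_{t\in F}t^{-1}\mathcal U)$. Here $\mathcal U$ runs over finite open covers, $F$ runs over non-empty finite subsets of $G$, and $N$ is the least size of a subcover.

\begin{thm}[{\cite[Theorem 2.5]{LR21}}]\label{thm:LR}
A $G$-system has positive naive entropy if and only if there are $q>0$ and pairs $\bm A_1,\dots,\bm A_p$ of disjoint closed sets with $\max_i\varphi_{\bm A_i}(F)\ge q|F|$ for all finite $F\subset G$.
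\end{thm}

\subsection{Separated sets}
Let $F,Q,V\subset G$ be finite and non-empty. If $D\subset F$ is maximal such that the sets $Vt$, $t\in D$, are disjoint, then $F\subset V^{-1}VD$, so
\begin{equation}\label{eq:pack}
|D|\ge|F|/|V|^2.
\end{equation}
A set $W$ is \emph{$Q$-separated} if $uv^{-1}\notin Q$ for distinct $u,v\in W$. In the same way, a maximal $Q$-separated subset $W$ of $F$ satisfies
\begin{equation}\label{eq:sep}
|W|\ge|F|/(2|Q|+1).
\end{equation}

\subsection{Factors}
For a measurable factor map $\pi\colon(X,\mu,G)\to(Y,\nu,G)$ we write $\mu=\int\mu_y\,d\nu(y)$ for the disintegration. For a.e.\ $y$ one has $\mu_y(\pi^{-1}(y))=1$ and $g_*\mu_y=\mu_{gy}$ for all $g$. The Pinsker factor is the largest factor of zero entropy. The following result is due to Rudolph and Weiss \cite{RW00} for free actions and to Danilenko \cite{D01} in general. We use the formulation in \cite[Theorem 2.6]{HLY21}.

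\begin{thm}\label{thm:RW}
Let $G$ be amenable, $\mu$ ergodic and $Y$ the Pinsker factor. For every finite partition $\alpha$ and $\eps>0$ there is a finite $Q\subset G$ such that every finite $Q$-separated set $W$ satisfies
\[
|W|\,H_\mu(\alpha|Y)-H_\mu\Bigl(\bigvee_{t\in W}t^{-1}\alpha\Big|Y\Bigr)\le\eps|W|.
\]
\end{thm}

By the Furstenberg--Zimmer theorem, an ergodic invertible system is a weakly mixing extension of its maximal distal factor, and that factor has zero entropy. We need two facts from \cite[Proposition 7.8 and Theorem 7.13]{F81}; see also \cite[Section 5]{HLYZ}.

\begin{thm}\label{thm:F}
Let $(X,\mu,T)\to(Y,\nu,T)$ be a weakly mixing extension of ergodic invertible systems.
\begin{enumerate}
\item For measurable $A_0,\dots,A_d\subset X$ and $\theta,\delta>0$, the set of $n$ with
\[
\nu\Bigl\{y\colon\Bigl|\mu_y\Bigl(\bigcap_{j=0}^dT^{-jn}A_j\Bigr)-\prod_{j=0}^d\mu_{T^{jn}y}(A_j)\Bigr|\ge\theta\Bigr\}\le\delta
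\]
has density one.
\item If $\nu(B)>0$, then for some $\delta>0$ the set of $n$ with $\nu(\bigcap_{j=0}^dT^{-jn}B)>\delta$ has positive lower density.
\end{enumerate}
\end{thm}

\subsection{Continuous maps and Bowen entropy}
For a continuous map $T$, let $p\colon(\widetilde X,\widetilde T)\to(X,T)$ be the natural extension. Its image is $\bigcap_nT^nX$. An ergodic measure $\mu$ has a unique invariant lift $\widetilde\mu$, which is ergodic. Every zero entropy factor map of $\widetilde\mu$ has the form $\pi\circ p$ modulo null sets. Thus $\mu$ and $\widetilde\mu$ have the same Pinsker factor and the same maximal distal factor, and over either one $\mu_y=p_*\widetilde\mu_y$.

Let $B_n(x,\eps)=\{x'\colon\rho(T^ix,T^ix')<\eps\text{ for }0\le i<n\}$. The \emph{Bowen entropy} $h^B(T,Z)$ is the limit, as $\eps\to0$, of the infimum of all $s>0$ such that $Z$ has countable covers by sets $B_{n_i}(x_i,\eps)$ with $\sum_ie^{-sn_i}$ arbitrarily small. For a Borel probability measure $m$ put
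\[
\underline h(m,x)=\lim_{\eps\to0}\liminf_{n\to\infty}-\frac1n\log m(B_n(x,\eps)).
\]

\begin{thm}\label{thm:Bowen}
Let $Z\subset X$ be a Borel set.
\begin{enumerate}
\item \textup{(\cite{MW08})} If $m(Z)>0$ and $\underline h(m,x)\ge s$ for all $x\in Z$, then $h^B(T,Z)\ge s$.
\item \textup{(\cite{B73})} If all points of $Z$ are generic for an ergodic measure $\mu$, then $h^B(T,Z)\le h_\mu(T)$.
\end{enumerate}
\end{thm}

\section{Szemer\'edi schemes and \texorpdfstring{$\Delta$}{Delta}-weakly mixing sets}
Here we establish the basic properties of the notions defined in the introduction.

\subsection{Negligible functions}
Let $\Phi$ be the set of functions from the finite subsets of $G$ to $[0,\infty)$ which are monotone, subadditive and invariant under right translations. It is closed under sums and contains all $\varphi_R$ and $\varphi_{\bm A}$.

\begin{defn}
A function $\varphi\in\Phi$ is \emph{negligible} if for every finite $S\subset G$ and $\eps>0$ there is a non-empty finite $F\subset G$ with $\varphi(SF)\le\eps|F|$.
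\end{defn}

So $R$ is a Szemer\'edi scheme exactly when $\varphi_R$ is negligible. The set $S$ is what makes the next lemma true in non-amenable groups.

\begin{lem}\label{lem:sum}
A finite sum of negligible functions is negligible.
\end{lem}
\begin{proof}
Let $\varphi_1,\varphi_2$ be negligible, and fix $S$ and $\eps$. Choose $F_1$ with $\varphi_1(SF_1)\le\eps|F_1|$, and then $F_2$ with $\varphi_2(SF_1F_2)\le\eps|F_2|/|F_1|$. Let $D\subset F_2$ be maximal such that the sets $F_1t$, $t\in D$, are disjoint, and put $F=F_1D$. By \eqref{eq:pack}, $|F|=|F_1||D|\ge|F_2|/|F_1|$. Hence
\[
\varphi_1(SF)\le\sum_{t\in D}\varphi_1(SF_1t)\le\eps|F|,\qquad
\varphi_2(SF)\le\varphi_2(SF_1F_2)\le\eps|F|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:amen}
Let $G$ be amenable and let $\varphi$ be $\varphi_R$ or $\varphi_{\bm A}$. Then $\varphi$ is negligible if and only if $\inf_F\varphi(F)/|F|=0$.
\end{lem}
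\begin{proof}
For necessity take $S=\{e\}$. Conversely, let $\varphi(W)\le\eps|W|$ with $W\neq\emptyset$. Given $S$, amenability provides a non-empty $F$ with $|W^{-1}SF|\le2|F|$. Let $J\subset SF$ realize $\varphi(SF)$. The property defining $J$ passes to subsets, so $|J\cap Wt|\le\varphi(W)$ for all $t$. Therefore
\[
|W||J|=\sum_{t\in W^{-1}SF}|J\cap Wt|\le2\eps|W||F|.\qedhere
\]
\end{proof}

Let $G$ act on $\{0,1\}^G$ by $(gx)(t)=x(tg)$. Let $X_R$ be the subshift of all $x$ such that $x^{-1}(1)$ contains no $R$-configuration, and put $[i]=\{x\in X_R\colon x(e)=i\}$. A finite set is an independence set for $([0],[1])$ precisely when it contains no $R$-configuration. Thus
\begin{equation}\label{eq:XR}
\varphi_{([0],[1])}=\varphi_R.
\end{equation}
For $G=\Z$ and $d=1$, $X_R$ is a spacing shift, and its entropy was related to recurrence by Kwietniak \cite{K13}. The next statement is a form of Furstenberg's correspondence principle.

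\begin{prop}\label{prop:rec}
If $G$ is amenable, then $R$ is a Szemer\'edi scheme if and only if it is a set of multiple recurrence.
\end{prop}
\begin{proof}
Let $R$ be a Szemer\'edi scheme and $\mu(A)>0$. Choose $F$ with $\varphi_R(F)<\mu(A)|F|$. The size of $\{t\in F\colon tx\in A\}$ has mean $\mu(A)|F|$, so with positive probability this set contains an $R$-configuration. Hence $\mu(t^{-1}\bigcap_jr_j^{-1}A)>0$ for some $t$ and some proper $r\in R$.

If $R$ is not a Szemer\'edi scheme, Lemma~\ref{lem:amen} gives $q>0$ with $\varphi_R(F)\ge q|F|$ for all $F$. Take a left F\o lner sequence $(F_n)$ and points $x_n\in X_R$ having at least $q|F_n|$ ones in $F_n$. A limit point $\mu$ of $|F_n|^{-1}\sum_{t\in F_n}\delta_{tx_n}$ is invariant and has $\mu([1])\ge q$. But $\bigcap_{j=0}^dr_j^{-1}[1]=\emptyset$ for every proper $r\in R$.
\end{proof}

\subsection{Kronecker sets}
A closed set $E$ with at least two points is $\Delta$-weakly mixing along $R$ if and only if, whenever $E$ meets an open tuple $\bm U$, it meets $\bm U^r$ for some $r\in R$. One can take $r$ proper, by appending to $\bm U$ two disjoint open sets that meet $E$. The following lemma holds for group actions and for continuous maps alike.

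\begin{lem}\label{lem:Kron}
Let $K$ be a Cantor set which is $R$-Kronecker in a perfect set $E$. Then $K$ is $\Delta$-weakly mixing along $R$. Moreover, infinitely many $r\in R$ satisfy each instance of the Kronecker condition.
\end{lem}
\begin{proof}
Let $K$ meet an open tuple $\bm U$. Choose $a_i\in K\cap U_i$ and $\eps>0$ with $B(a_i,\eps)\subset U_i$. Choose disjoint non-empty clopen subsets $P_\sigma$ of $K$ with $P_\sigma\subset U_{\sigma(0)}$, and continuous maps $h_j\colon K\to K$ equal to $a_{\sigma(j)}$ on $P_\sigma$. The Kronecker condition gives $r\in R$ with $P_\sigma\subset\bigcap_{j=0}^dr_j^{-1}U_{\sigma(j)}$ for all $\sigma$.

Locally constant maps are dense in $C(K,E^d)$ and $E$ is perfect, so this space has no isolated points. It lies in the uniform closure of the maps $x\mapsto(r_1x,\dots,r_dx)$, $r\in R$. Hence every neighborhood of each of its points contains infinitely many of these maps.
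\end{proof}

\section{Group actions with positive entropy}\label{sec:top}
Our goal in this section is Theorem~\ref{A}. An obstacle is that positive naive entropy does not always produce two points all of whose neighborhoods satisfy $\inf_F\varphi_{\bm U}(F)/|F|>0$; see \cite[Proposition 5.2]{LR21}. We therefore use a weaker notion of size, which can be localized.

\begin{defn}
A tuple $\bm A$ is \emph{large} if $\varphi_{\bm A}$ is not negligible. A closed set $E$ with at least two points is an \emph{entropy set} if every open tuple met by $E$ is large. The closure in $2^X$ of the family of entropy sets is $H(X,G)$.
\end{defn}

For amenable $G$, Lemma~\ref{lem:amen} says that the large tuples are those of positive independence density. By the description of entropy tuples through independence \cite{HY06,KL07}, our entropy sets are then the usual ones, namely those whose non-diagonal tuples are all entropy tuples.

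\begin{lem}\label{lem:loc}
If $(A_1,\dots,A_k)$ is a large tuple of closed sets, then there are $x_i\in A_i$ such that every open tuple met by $\{x_1,\dots,x_k\}$ is large.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:KL} and~\ref{lem:sum}, when an entry of a large tuple is split in two, one of the two resulting tuples is large. Repeated splitting gives large tuples $(A^n_1,\dots,A^n_k)$ of closed sets with $A_i^{n+1}\subset A^n_i\subset A_i$ and with diameters tending to zero. The entries of a large tuple are non-empty, so $\bigcap_nA_i^n$ is a point $x_i$. Suppose that $\{x_1,\dots,x_k\}$ meets an open tuple $\bm U$. For large $n$ each entry of $\bm U$ contains some $A_i^n$, and then $\varphi_{\bm U}\ge\varphi_{(A_1^n,\dots,A_k^n)}$.
\end{proof}

\begin{prop}\label{prop:H}
The following are equivalent: $(X,G)$ has positive naive entropy; some pair of disjoint closed sets is large; $H(X,G)\ne\emptyset$. Moreover, $H(X,G)$ is $G$-invariant.
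\end{prop}
\begin{proof}
If the naive entropy is positive, the function $\sum_i\varphi_{\bm A_i}$ from Theorem~\ref{thm:LR} is not negligible. By Lemma~\ref{lem:sum} some $\bm A_i$ is large. Conversely, if $\varphi_{\bm A}(SF)\ge q|F|$ for all $F$, then $\max_{s\in S}\varphi_{s^{-1}\bm A}(F)\ge q|F|/|S|$ by \eqref{eq:transl}, and Theorem~\ref{thm:LR} applies.

A large pair of disjoint closed sets yields a two-point entropy set by Lemma~\ref{lem:loc}. Disjoint closed neighborhoods of two points of an entropy set form a large pair. Finally, \eqref{eq:transl} shows that translates of large tuples are large.
\end{proof}

The next lemma is the main step. The packing by disjoint translates in its proof is taken from \cite[Lemma 3.2]{LR21}.

\begin{lem}\label{lem:key}
If $\bm A$ is large and $R$ is a Szemer\'edi scheme, then $\bm A^r$ is large for some $r\in R$.
\end{lem}
\begin{proof}
Take a finite set $S$ and $q>0$ with $\varphi_{\bm A}(SF)\ge q|F|$ for all $F$. Choose a non-empty finite $W$ such that $V=SW$ satisfies $\varphi_R(V)\le q|W|/2$. Let $R_0$ be the finite set of proper $r\in R$ with all $r_j\in VV^{-1}$.

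Let $F$ be any non-empty finite set. Let $D\subset F$ be maximal such that the sets $Vt$, $t\in D$, are disjoint. The sets $Wt$, $t\in D$, are then disjoint too. So $VD=S(WD)$ contains an independence set $J$ for $\bm A$ with $|J|\ge q|W||D|$. Put $J_t=\{u\in V\colon ut\in J\}$. Since $\sum_{t\in D}|J_t|=|J|$ and $|J_t|\le|V|$, at least $q|W||D|/(2|V|)$ elements $t\in D$ have $|J_t|>q|W|/2$.

For each such $t$, the set $J_t$ contains a configuration $\{r_0u,\dots,r_du\}$, necessarily with $r\in R_0$ and $u\in V$. One pair $(r,u)$ therefore serves all $t$ in a set $D'\subset D$ with
\[
|D'|\ge\frac{q|W||D|}{2|R_0||V|^2}\ge c|F|,\qquad c=\frac{q|W|}{2|R_0||V|^4},
\]
where we used \eqref{eq:pack}. The elements $r_jut$, for $0\le j\le d$ and $t\in D'$, are distinct and belong to $J$. Hence $uD'\subset VF$ is an independence set for $\bm A^r$.

We have shown that $\sum_{r\in R_0}\varphi_{\bm A^r}(VF)\ge c|F|$ for every $F$, with $c$, $V$ and $R_0$ independent of $F$. By Lemma~\ref{lem:sum}, one of the summands is not negligible.
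\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1)$\Rightarrow$(2). Fix a countable base of $X$. For a tuple $\bm U$ of basic open sets put
\[
\mathcal G(\bm U)=\{E\in 2^X\colon E\text{ does not meet }\bm U\}\cup\bigcup_{r\in R}\{E\in 2^X\colon E\text{ meets }\bm U^r\}.
\]
This is the union of a closed set and an open set, so it is a $G_\delta$. The family $WM_R(X,G)$ consists of the members of $\bigcap_{\bm U}\mathcal G(\bm U)$ with at least two points. The sets with at least two points form an open dense subset of $H(X,G)$. By Baire's theorem it suffices to show that each $\mathcal G(\bm U)\cap H(X,G)$ is dense in $H(X,G)$.

Let $E\in\langle V_1,\dots,V_l\rangle$ be an entropy set. We may assume that $E$ meets $\bm U$, since otherwise $E\in\mathcal G(\bm U)$. Choose distinct points $x_1,\dots,x_p\in E$, with $p\ge2$, so that every $V_a$ and every $U_i$ contains one of them. Choose disjoint closed neighborhoods $A_b$ of $x_b$ such that $A_b$ lies in each of the sets $V_a$, $U_i$ that contains $x_b$. The tuple $\bm A=(A_1,\dots,A_p)$ is large.

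By Lemma~\ref{lem:key}, some $\bm A^r$ with $r\in R$ is large. Lemma~\ref{lem:loc} selects a point in each entry of $\bm A^r$; let $E'$ be the set of these points. It lies in $\bigcup_bA_b$ and meets every $A_b$. So $E'$ is an entropy set in $\langle V_1,\dots,V_l\rangle$. Every entry of $\bm U^r$ contains an entry of $\bm A^r$, and hence $E'\in\mathcal G(\bm U)$.

(2)$\Rightarrow$(3). The map $E\mapsto gE$ is a homeomorphism of $H(X,G)$, and it carries $WM_R(X,G)$ onto $WM_{gRg^{-1}}(X,G)$. So each of these countably many families is residual in $H(X,G)$. This compact space is non-empty by Proposition~\ref{prop:H}.

(3)$\Rightarrow$(1). Suppose that $R$ is not a Szemer\'edi scheme. By \eqref{eq:XR} and Proposition~\ref{prop:H}, $X_R$ has positive naive entropy. Let $E\subset X_R$ be given by (3). Since $E$ has two points, it meets $U=\{x\colon x(s)=1\}$ for some $s\in G$. Using the scheme $s^{-1}Rs$, we find a proper $r\in R$ and $x\in E$ with $s^{-1}r_jsx\in U$ for $0\le j\le d$. This says that $x(r_js)=1$ for all $j$, contrary to $x\in X_R$.

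For amenable $G$, the equivalence of (1) and (4) is Proposition~\ref{prop:rec}.
\end{proof}

\begin{cor}\label{cor:maps}
Let $T\colon X\to X$ be continuous with positive entropy, and let $R\subset\N^d$ be a set of multiple recurrence. Then $H(X,T)\cap WM_R(X,T)$ is a dense $G_\delta$ subset of $H(X,T)$.
\end{cor}
\begin{proof}
Call a tuple $\bm A$ of closed subsets of $X$ large if $p^{-1}\bm A$ is large in the natural extension. Independence sets for $p^{-1}\bm A$ in $[0,n)$ are independence sets for $\bm A$. In the other direction, a closed set disjoint from $\bigcap_nT^nX$ is disjoint from some $T^nX$. So for each $L$ there is $N$ such that, if $J\subset[0,L)$ and $J+n$ is an independence set for $\bm A$ for some $n\ge N$, then $J$ is one for $p^{-1}\bm A$. It follows that $\bm A$ and $p^{-1}\bm A$ have the same independence density. By \cite[Section 3]{KL07}, the entropy sets of $T$ are thus the closed sets with at least two points for which all tuples of closed neighborhoods of their points are large.

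Now $p^{-1}$ commutes with splitting, and $(p^{-1}\bm A)^r=p^{-1}(\bm A^r)$ for $r\in\N^d$. Hence Lemmas~\ref{lem:loc} and~\ref{lem:key} hold for closed tuples in $(X,T)$, with closed neighborhoods in place of open sets. The proof of (1)$\Rightarrow$(2) then applies without change.
\end{proof}

\section{Systems admitting an ergodic measure of positive entropy}
We now turn to Theorem~\ref{B}. We first isolate a property of a single measure which suffices for the construction, and then verify it for almost every conditional measure.

\subsection{Dispersing measures}
This subsection uses only the continuity of the maps $r_j$, so it also covers non-invertible maps.

\begin{defn}\label{def:disp}
A Borel probability measure $\lambda$ on $X$ \emph{disperses along} a scheme $R$ if for all open sets $V_1,\dots,V_p$ of positive measure there is $c>0$ with the following property. For any finitely many Borel sets $A_i$ there is $r\in R$ such that
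\[
\lambda\Bigl(A_i\cap\bigcap_{j=1}^dr_j^{-1}V_{\sigma(j)}\Bigr)\ge c\lambda(A_i)
\]
for all $i$ and all $\sigma\colon\{1,\dots,d\}\to\{1,\dots,p\}$.
\end{defn}

What matters is that $c$ does not depend on the $A_i$. This lets us postpone the loss of a factor $c$ to as small a scale as we wish.

\begin{prop}\label{prop:constr}
Let $\cR$ be a non-empty countable family of schemes. Suppose that $\lambda$ disperses along every $R\in\cR$ and is not a Dirac measure. Then all conclusions of Theorem~\ref{B} hold with $\lambda$ and $E=\supp\lambda$ in place of $\mu_y$ and $E_y$.
\end{prop}
\begin{proof}
Taking $A_i=V_i$ in Definition~\ref{def:disp} shows that $E$ is $\Delta$-weakly mixing along each $R\in\cR$. If $\lambda$ had an atom $a$, we could apply the definition to $\{a\}$ and two disjoint sets $V_1,V_2$, and get $r_1a\in V_1\cap V_2$. So $\lambda$ is non-atomic. Decreasing $\eta_n$ only strengthens (3). By compactness we may therefore assume that $\eta_n\le1/n$ and $\lambda(B(x,\eta_n))\le n^{-2}$ for all $x$.

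\smallskip
\emph{Step 1: preparations.} Fix a countable dense subset $E_0$ of $E$ and a countable base of $X$ whose members have $\lambda$-null boundaries. Let $O_1,O_2,\dots$ be the members which meet $E$. Remove $E_0$ and all these boundaries from $Z\cap E$. What remains is a set $Z'$ of full measure whose compact subsets are totally disconnected.

We choose disjoint compact sets $L_i\subset O_i\cap Z'$ of positive measure by induction. This is possible because $O_i\setminus\bigcup_{l<i}L_l$ is open and contains a point of $E_0$, so it has positive measure. Replace $L_i$ by the support of $\lambda|_{L_i}$. Then $L_i$ is a Cantor set and its non-empty relatively open subsets have positive measure. Let $\mathcal P_{i,n}$, $n\ge1$, be a refining sequence of partitions of $L_i$ into non-empty clopen sets of diameter less than $\eta_n$.

Put $M_k=L_1\cup\dots\cup L_k$. There are only countably many locally constant maps $M_i\to E_0^d$. So we can choose schemes $R_k\in\cR$, of lengths $d_k$, and locally constant maps $f_k=(f_{k,j})_j\colon M_k\to E_0^{d_k}$ with the following property. For every $R\in\cR$ of length $d$, every $i$ and every locally constant $f\colon M_i\to E_0^d$, there are infinitely many $k\ge i$ with $R_k=R$ and $f_k|_{M_i}=f$.

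\smallskip
\emph{Step 2: densities.} We construct $r^{(k)}\in R_k$ and locally constant functions $w_{i,k}\colon L_i\to[0,\infty)$, for $k\ge i-1$, starting from $w_{i,i-1}=1$. They will satisfy:
\begin{enumerate}
\item[(i)] $\int_{L_i}w_{i,k}\,d\lambda=\lambda(L_i)$, and $\int_Pw_{i,k}\,d\lambda\le n\lambda(P)$ for all $n$ and all $P\in\mathcal P_{i,n}$;
\item[(ii)] if $k\ge i$ and $w_{i,k}(x)>0$, then $w_{i,k-1}(x)>0$ and $\rho(r^{(k)}_jx,f_{k,j}(x))<1/k$ for $1\le j\le d_k$.
\end{enumerate}
Suppose that $w_{i,k-1}$ is defined for all $i\le k$. Let $c$ be the constant in Definition~\ref{def:disp} for $R_k$ and the open balls of radius $1/k$ about the finitely many values of the $f_{k,j}$. Choose $N$ so large that, for each $i\le k$, both $w_{i,k-1}$ and $f_k$ are constant on the members of $\mathcal P_{i,N}$, and
\[
N\ge\frac2c\max w_{i,k-1}.
\]
Apply the definition to all members of $\mathcal P_{1,N},\dots,\mathcal P_{k,N}$. We get $r^{(k)}\in R_k$ such that, for each such member $P$, the relatively open set
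\[
\{x\in P\colon\rho(r_j^{(k)}x,f_{k,j}(x))<1/k\text{ for all }j\}
\]
has measure at least $c\lambda(P)$. It contains a clopen subset $P'$ of $P$ with $\lambda(P')\ge c\lambda(P)/2$. On $P\in\mathcal P_{i,N}$ define
\[
w_{i,k}=w_{i,k-1}\,\frac{\lambda(P)}{\lambda(P')}\,1_{P'}.
\]
Then (ii) holds. The integrals over the members of $\mathcal P_{i,N}$ are unchanged, which gives the equality in (i) and the inequality for $n\le N$. For $n>N$ the inequality follows from $w_{i,k}\le N$.

\smallskip
\emph{Step 3: the limit.} Let $m_i$ be a weak$^*$ limit point, as $k\to\infty$, of the probability measures $\lambda(L_i)^{-1}w_{i,k}\lambda$ on $L_i$. Put $K_i=\supp m_i$ and $b_i=1/\lambda(L_i)$. By (i), $m_i(P)\le b_in\lambda(P)$ for $P\in\mathcal P_{i,n}$. Summing over those $P$ which meet $B$ gives (3). In particular $m_i(\{x\})\le b_i/n$ for all $n$. So $m_i$ is non-atomic and $K_i$ is a Cantor set. Since $K_i\subset O_i$, (1) holds.

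By (ii), $K_i$ lies in the clopen set $\{w_{i,k}>0\}$ for every $k\ge i$. Let $C=K_1\cup\dots\cup K_i$, let $R\in\cR$ have length $d$, and let $h\colon C\to E^d$ be continuous. Given $\eps>0$, a sufficiently fine clopen partition of $M_i$ provides a locally constant $f\colon M_i\to E_0^d$ whose coordinates are within $\eps$ of those of $h$ on $C$. For infinitely many $k$ we have $R_k=R$ and $f_k|_{M_i}=f$. For these $k$, $\rho(r^{(k)}_jx,h_j(x))<\eps+1/k$ on $C$. This proves (2).
\end{proof}

\subsection{Extensions mixing along a scheme}

\begin{defn}\label{def:mix}
A factor map $\pi\colon(X,\mu,G)\to(Y,\nu,G)$ is \emph{mixing along $R$} if the following holds for every finite Borel partition $\alpha$ of $X$, every $\theta>0$ and every $B\subset Y$ with $\nu(B)>0$. There is $r\in R$ such that, for a set of $y$ of positive measure, $r_0y,\dots,r_dy\in B$ and
\begin{equation}\label{eq:mix}
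\Bigl|\mu_y\Bigl(\bigcap_{j=0}^dr_j^{-1}A_j\Bigr)-\prod_{j=0}^d\mu_{r_jy}(A_j)\Bigr|<\theta
\end{equation}
whenever each $A_j$ is a union of members of $\alpha$.
\end{defn}

\begin{lem}\label{lem:ae}
If $\pi$ is mixing along $R$, then $\mu_y$ disperses along $R$ for $\nu$-a.e.\ $y$.
\end{lem}
\begin{proof}
Let $\mathcal A$ be the algebra generated by a countable base of $X$. Fix basic open sets $V_1,\dots,V_p$, rational numbers $c,\theta\in(0,1)$, and a finite partition $\alpha\subset\mathcal A$ such that each $V_l$ is a union of members of $\alpha$. Let $\Omega=\{y\colon\mu_y(V_l)>c\text{ for all }l\}$. Call $y\in\Omega$ good if some $r\in R$ satisfies
\begin{equation}\label{eq:good}
\mu_y\Bigl(A\cap\bigcap_{j=1}^dr_j^{-1}V_{\sigma(j)}\Bigr)\ge c^d\mu_y(A)-\theta
\end{equation}
for all $\sigma$ and all unions $A$ of members of $\alpha$. The set $B$ of points of $\Omega$ which are not good is measurable. If $\nu(B)>0$, Definition~\ref{def:mix} gives $r\in R$ and $y\in B$ such that \eqref{eq:mix} holds and all $r_jy$ lie in $\Omega$. Such a $y$ is good, a contradiction. So $\nu(B)=0$.

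There are countably many choices of the data; let $y$ avoid all the corresponding null sets. Consider open sets $V_l$ of positive $\mu_y$-measure. After shrinking them we may assume that they are basic. Choose a positive rational $c<\min_l\mu_y(V_l)$. Given Borel sets $A_i$, we may discard those of measure zero. Choose a positive rational $\theta<c^d\min_i\mu_y(A_i)/6$ and sets $A_i'\in\mathcal A$ with $\mu_y(A_i\triangle A_i')<\theta$. Apply \eqref{eq:good} to the partition generated by the $A_i'$ and the $V_l$. We obtain $r\in R$ with
\[
\mu_y\Bigl(A_i\cap\bigcap_{j=1}^dr_j^{-1}V_{\sigma(j)}\Bigr)\ge c^d\mu_y(A_i)-3\theta\ge\frac{c^d}2\mu_y(A_i)
\]
for all $i$ and $\sigma$.
\end{proof}

Along a general set of recurrence the measure of $\bigcap_jr_j^{-1}B$ may tend to zero. It is then not enough to know that \eqref{eq:mix} holds outside a small set, as in \cite{HLYZ,LL20}. We obtain recurrence and independence together, by counting disjoint configurations. Theorem~\ref{thm:RW} was applied to chaos along sequences in \cite{HLY21}.

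\begin{prop}\label{prop:Pinsker}
Let $G$ be amenable and $\mu$ ergodic. The map onto the Pinsker factor is mixing along every Szemer\'edi scheme $R\subset G^d$.
\end{prop}
\begin{proof}
Fix $\alpha$, $\theta$ and $B$, and put $\beta=\nu(B)$. For finite $J\subset G$ let
\[
D_y(J)=\sum_{t\in J}H_{\mu_y}(t^{-1}\alpha)-H_{\mu_y}\Bigl(\bigvee_{t\in J}t^{-1}\alpha\Bigr).
\]
This function is non-negative and superadditive on disjoint sets, and $D_y(Jt)=D_{ty}(J)$ for a.e.\ $y$. It is the Kullback--Leibler divergence of the joint law of the partitions $t^{-1}\alpha$ under $\mu_y$ from the product of its marginals. By Pinsker's inequality, these two laws differ on any event by at most $\sqrt{D_y(J)/2}$. It therefore suffices to find $r\in R$ for which
\[
\{y\colon r_0y,\dots,r_dy\in B,\ D_y(\{r_0,\dots,r_d\})<\theta^2\}
\]
has positive measure and $r$ is proper.

Suppose that there is none. Since $\nu$ is invariant and $G$ is countable, a.e.\ $y$ has the following property: every $R$-configuration $J$ with $Jy\subset B$ satisfies $D_y(J)\ge\theta^2$.

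Let $Q$ be given by Theorem~\ref{thm:RW} for $\eps=\beta\theta^2/(3(d+1))$. Choose $F\ne\emptyset$ with $\varphi_R(F)\le\beta|F|/(3(2|Q|+1))$, and let $W$ be a maximal $Q$-separated subset of $F$. By \eqref{eq:sep} and the choice of $Q$,
\[
\varphi_R(W)\le\frac\beta3|W|,\qquad\int D_y(W)\,d\nu(y)\le\eps|W|.
\]
Put $I(y)=\{t\in W\colon ty\in B\}$ and take a maximal family of disjoint $R$-configurations in $I(y)$. By superadditivity, for a.e.\ $y$ it has at most $D_y(W)/\theta^2$ members. The rest of $I(y)$ contains no $R$-configuration. Hence
\[
|I(y)|\le\varphi_R(W)+(d+1)D_y(W)/\theta^2.
\]
Integration gives $\beta|W|\le\frac23\beta|W|$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Propositions~\ref{prop:rec} and~\ref{prop:Pinsker} and Lemma~\ref{lem:ae}, a.e.\ $\mu_y$ disperses along every $R\in\cR$. The set of $y$ for which $\mu_y$ is a Dirac measure is invariant. It cannot have full measure, since $\pi$ would then be an isomorphism onto a system of zero entropy. By ergodicity it is null. Now apply Proposition~\ref{prop:constr}.
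\end{proof}

\begin{rem}
With $\eta_n=2^{-n}$, property (3) shows that at every point the lower local dimension of $m_i$ is at least that of $\mu_y$. If the latter is at least $s$ almost everywhere, a suitable $Z$ therefore gives sets $K_i$ of Hausdorff dimension at least $s$.

The factor $n$ in (3) cannot be omitted. Suppose that the Pinsker factor is trivial. A Kronecker set has translates inside arbitrarily small balls, so it is $\mu$-null, and then $\mu(K_i^{\eta})\to0$ as $\eta\to0$.
\end{rem}

\section{Continuous maps admitting a non-distal ergodic measure}
Two more lemmas are needed for Theorem~\ref{C}. The first combines Furstenberg's results in the manner of \cite[Section 5]{HLYZ}.

\begin{lem}\label{lem:wm}
A weakly mixing extension of ergodic invertible systems is mixing along $\AP_d$ for every $d$.
\end{lem}
\begin{proof}
Fix $\alpha$, $\theta$ and $B$, and take $\delta$ from Theorem~\ref{thm:F}(2). There are finitely many tuples $(A_0,\dots,A_d)$ of unions of members of $\alpha$. By Theorem~\ref{thm:F}(1), for $n$ in a set of density one, \eqref{eq:mix} holds with $r=(n,\dots,dn)$ for all these tuples and all $y$ outside a set of measure at most $\delta$. One such $n$ also satisfies $\nu(\bigcap_{j=0}^dT^{-jn}B)>\delta$.
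\end{proof}

The second lemma is a conditional version of half of the Brin--Katok formula. The proof is their counting argument \cite{BK83}.

\begin{lem}\label{lem:BK}
Let $\mu$ be an ergodic measure of a continuous map $T$, and let $Y$ be a factor of zero entropy. Then $\underline h(\mu_y,x)\ge h_\mu(T)$ for $\nu$-a.e.\ $y$ and $\mu_y$-a.e.\ $x$.
\end{lem}
\begin{proof}
Let $\alpha$ be a finite partition with $\mu$-null boundaries, let $\alpha_n=\bigvee_{i=0}^{n-1}T^{-i}\alpha$, and put $h=h_\mu(T,\alpha)$. As $Y$ has zero entropy, $h_\mu(T,\alpha|Y)=h$. The conditional Shannon--McMillan--Breiman theorem (see \cite{D11}), applied in the natural extension, states that
\begin{equation}\label{eq:SMB}
-\frac1n\log\mu_y(\alpha_n(x))\to h\quad\text{for $\nu$-a.e.\ $y$ and $\mu_y$-a.e.\ $x$}.
\end{equation}
Fix $\gamma>0$. Call two members of $\alpha_n$ neighbors if their names differ in at most $\delta n$ places. Here $\delta>0$ is chosen so that each member has at most $e^{\gamma n}$ neighbors. Choose $\eps>0$ such that the set of $x$ with $B(x,\eps)\not\subset\alpha(x)$ has $\mu$-measure less than $\delta$. By the ergodic theorem, for $\mu$-a.e.\ $x$ and all large $n$, the ball $B_n(x,\eps)$ is covered by the neighbors of $\alpha_n(x)$.

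Fix a typical $y$. Call a member of $\alpha_n$ heavy if its $\mu_y$-measure exceeds $e^{-n(h-3\gamma)}$. At most $e^{n(h-2\gamma)}$ members have a heavy neighbor. Those among them of measure at most $e^{-n(h-\gamma)}$ have total measure at most $e^{-\gamma n}$. By \eqref{eq:SMB} and the Borel--Cantelli lemma, for $\mu_y$-a.e.\ $x$ and all large $n$, the set $\alpha_n(x)$ has no heavy neighbor. Then $\mu_y(B_n(x,\eps))\le e^{-n(h-4\gamma)}$, so $\underline h(\mu_y,x)\ge h-4\gamma$. Finally, let $\gamma\to0$ and let $\alpha$ run through a sequence of partitions with diameters tending to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In the natural extension, $\pi\circ p$ is mixing along every $R\in\cR$. This follows from Lemma~\ref{lem:wm} in case (a), and from Propositions~\ref{prop:rec} and~\ref{prop:Pinsker} in case (b). By Lemma~\ref{lem:ae}, a.e.\ $\widetilde\mu_y$ disperses along every $R\in\cR$. Taking preimages under $p$ shows that $\mu_y=p_*\widetilde\mu_y$ does too. Since $T_*\mu_y=\mu_{Ty}$ and $\pi$ is not an isomorphism, ergodicity implies that a.e.\ $\mu_y$ is not a Dirac measure.

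By Lemma~\ref{lem:BK}, for a.e.\ $y$ there is a Borel set $Z\subset\pi^{-1}(y)$ with $\mu_y(Z)=1$ whose points are generic for $\mu$ and satisfy $\underline h(\mu_y,x)\ge h_\mu(T)$. Choose $\eta_n>0$ with $B(x,\eta_n)\subset B_n(x,1/n)$ for all $x$. Apply Proposition~\ref{prop:constr} to $\mu_y$, $Z$ and $(\eta_n)$, and put $C_k=K_1\cup\dots\cup K_k$. These Cantor sets lie in $E_y\cap\pi^{-1}(y)$ and have dense union in $E_y$. Together with Lemma~\ref{lem:Kron}, the proposition gives (1).

For $n>1/\eps$ we have $B_n(x,\eps)^{\eta_n}\subset B_n(x,2\eps)$, so
\[
m_i(B_n(x,\eps))\le b_i\,n\,\mu_y(B_n(x,2\eps)).
\]
Hence $\underline h(m_i,x)\ge h_\mu(T)$ for all $x\in K_i$. If an open set $U$ meets $C_k$, then $m_i(K_i\cap U)>0$ for some $i\le k$. The two parts of Theorem~\ref{thm:Bowen} now give $h^B(T,C_k\cap U)=h_\mu(T)$.
\end{proof}

\section{Scrambled sets and the role of the acting group}
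We finish with applications. Following \cite{M12}, for $a,b\in\N$ a set is \emph{$(a,b)$-scrambled} if any two distinct points $x,x'$ in it satisfy
\[
\liminf_{n\to\infty}\rho(T^{an}x,T^{bn}x')=0<\limsup_{n\to\infty}\rho(T^{an}x,T^{bn}x').
\]
Uncountable sets of this kind were obtained from positive entropy in \cite[Section 6]{HLYZ}. They can be chosen to carry the entropy.

\begin{cor}
Let $T$ be a continuous map of positive topological entropy. Then its entropy is the supremum of $h^B(T,K)$ over the $\Delta$-weakly mixing Cantor sets $K$ which are $(a,b)$-scrambled for all $a,b\in\N$. The supremum is attained if $T$ has an ergodic measure of maximal entropy.
\end{cor}
\begin{proof}
Let $\mu$ be ergodic with positive entropy and take $K=C_1$ from Theorem~\ref{C}(a). Apply the Kronecker condition with all $h_j$ equal to one constant, and then with all $h_j$ equal to the identity. By Lemma~\ref{lem:Kron} the times can be taken arbitrarily large, so $K$ is $(a,b)$-scrambled for all $a,b$. Since $h^B(T,K)=h_\mu(T)$ and Bowen entropy never exceeds topological entropy, the variational principle completes the proof.
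\end{proof}

The following question is raised in the introduction of \cite{HLYZ}.

\begin{ques}
Does \cite[Theorem B]{HLYZ} remain true for actions of countable amenable groups?
\end{ques}

The answer depends on what replaces arithmetic progressions, and Theorem~\ref{A} reduces each choice to a question of recurrence. We work out two natural choices. (The parallel question about non-distal measures is not treated here.) In the first choice the common difference ranges over the group.

\begin{prop}
The schemes $\{(g,g^2,\dots,g^d)\colon g\in G\}$, $d\ge1$, all satisfy the conditions of Theorem~\ref{A} if and only if the orders of the elements of $G$ have no finite bound. Amenability is not required.
\end{prop}
\begin{proof}
If all orders are at most $d$, the $d$-th scheme has no proper member. Otherwise let $R$ be one of these schemes. It is invariant under conjugation, so $\varphi_R$ is also left invariant and $\varphi_R(SF)\le|S|\varphi_R(F)$. Take $F=\{e,a,\dots,a^{N-1}\}$ with $a$ of order at least $N$. By Szemer\'edi's theorem, $\varphi_R(F)=o(N)$.
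\end{proof}

The second choice is that of K.~Liu \cite{L19}. For distinct $g_1,\dots,g_d\in G\setminus\{e\}$ put
\[
R(g_1,\dots,g_d)=\{(g_1^n,\dots,g_d^n)\colon n\in\N\}.
\]
Say that $G$ has \emph{property $(\Delta)$} if every $G$-system of positive naive entropy contains a set which is $\Delta$-weakly mixing along all these schemes. The ``if'' part of the next theorem is K.~Liu's result. The hypothesis covers all infinite finitely generated linear groups, by the Tits alternative.

\begin{thm}
Let $G$ be an infinite finitely generated group which is virtually solvable or contains a non-abelian free subgroup. Then $G$ has property $(\Delta)$ if and only if it is torsion-free and nilpotent.
\end{thm}
\begin{proof}
The schemes $R(g_1,\dots,g_d)$ form a countable family closed under conjugation. By Theorem~\ref{A} and Baire's theorem, $(\Delta)$ holds if and only if all of them are Szemer\'edi schemes.

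In a torsion-free nilpotent group roots are unique, so all members of these schemes are proper. The schemes are sets of multiple recurrence by Leibman's theorem for nilpotent groups \cite{L98}. Hence $(\Delta)$ holds. Conversely, assume $(\Delta)$.

\emph{Roots in $G$ are unique.} Suppose that $g^k=h^k$ with $k\ge1$ and $g\ne h$; we may assume $g\neq e$. Let $R=R(g,h)$, or $R=R(g)$ if $h=e$. The set $Q=\{g^nh^{-n}\colon n\in\N\}$ is finite, and a $Q$-separated set contains no $R$-configuration. By \eqref{eq:sep}, $\varphi_R$ is not negligible, a contradiction. In particular $G$ is torsion-free.

\emph{$G$ has no non-abelian free subgroup.} Suppose that $a,b$ freely generate one. Put $R=R(a)$ and $c=b^{-1}ab$. Then $\varphi_R(F)$ counts the cosets $\langle a\rangle t$ meeting $F$, and $\varphi_R(bF)$ counts the cosets $\langle c\rangle t$ meeting $F$. Join $\langle a\rangle t$ to $\langle c\rangle t$ by an edge for each $t\in F$. A cycle would give a non-trivial relation between $a$ and $c$, so this graph is a forest. Hence
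\[
2\varphi_R(\{e,b\}F)\ge\varphi_R(F)+\varphi_R(bF)\ge|F|
\]
for every $F$, again a contradiction.

\emph{$G$ is virtually nilpotent.} We now know that $G$ has a solvable subgroup $G_0$ of finite index, which is finitely generated. Suppose that $G_0$ has exponential growth. By a theorem of Bergelson and Leibman \cite{BL04}, there are a measure preserving action of $G_0$, elements $g,h\in G_0$ and a set $A$ of positive measure with $\mu(A\cap g^{-n}A\cap h^{-n}A)=0$ for all $n\in\N$. The elements $e,g,h$ are distinct by Poincar\'e recurrence. Let $R=R(g,h)$. Proposition~\ref{prop:rec} and Lemma~\ref{lem:amen} give $q>0$ with $\varphi_R(F)\ge q|F|$ for all finite $F\subset G_0$. Each $R$-configuration lies in one right coset of $G_0$, so the inequality extends to all finite $F\subset G$, a contradiction. By the Milnor--Wolf theorem \cite{M68,W68}, $G_0$ is virtually nilpotent.

\emph{$G$ is nilpotent.} This is a standard property of virtually nilpotent groups with unique roots, and we recall the proof. We use induction on the class of a nilpotent normal subgroup $N$ of finite index $m$. If $N$ is trivial, the group is finite and torsion-free, hence trivial. In general, if $z$ commutes with $g^k$, then $(zgz^{-1})^k=g^k$, so $z$ commutes with $g$. As $g^m\in N$ for all $g$, the center of $N$ lies in the center $Z(G)$. So the image of $N$ in $G/Z(G)$ has smaller class.

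It remains to see that $G/Z(G)$ has unique roots. Let $g^k=h^kz$ with $z$ central. Then $h$ commutes with $g^k$, hence with $g$. Thus $(gh^{-1})^k=z$ is central, and therefore so is $gh^{-1}$. By induction $G/Z(G)$ is nilpotent, and so is $G$.
\end{proof}

\end{document}
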